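\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A phase transition for the shapes in consecutive random subdivision of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterated barycentric subdivision of an $n$-simplex is known to produce a dense set of shapes when $n\le4$. We study this question when each barycentre is computed with independent random weights, and show that the answer depends on the dimension. If $3\le n\le16$ and the weights are close to each other, then almost surely the shapes are dense. If $n$ is large, then almost surely \emph{all} the simplices become flat at a uniform exponential rate, so the set of shapes is discrete. This happens even when the weights differ by relative errors as small as $n^{-c}$. In contrast, we show that a generic fixed displacement of the centre of a single facet gives dense shapes in every dimension $n\ge3$.
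\end{abstract}

\noindent{\bf Keywords:} Random subdivisions, barycentric subdivision, products of random matrices, branching random walks.

\noindent{\bf AMS subject classification:} 60D05, 60B20, 60J80, 22E46.

\section{Introduction}

Repeated subdivision tends to spoil the shape of a figure. B\'ar\'any, Beardon and Carne~\cite{BBC} proved that a typical triangle in an iterated barycentric subdivision is nearly flat. Diaconis and Miclo~\cite{DM} studied the limiting law of these flat triangles, and its absolute continuity is the subject of the recent preprint~\cite{AC}. Volkov~\cite{VOL} found the same flattening when the sides of a triangle are divided at random points. Nguyen and Volkov~\cite{NV} extended this to polygons and general proportions by means of products of random matrices, and proposed passing to higher dimensions.

These results follow one randomly chosen piece. One can also ask which shapes occur among \emph{all} the pieces. For barycentric subdivision of a triangle the shapes are dense~\cite{BBC}. Butler and Graham~\cite{BG} proved the same for subdivision by bisectors. Schwartz proved density for barycentric subdivision in dimension three~\cite{S1} and, with the help of a computer, in dimension four~\cite{S2}. To our knowledge no higher dimension has been settled, and no subdivision of barycentric type was known for which density fails.

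In this paper we show that, once the division points are random, density holds up to dimension sixteen and fails in high dimensions. We also prove density in every dimension for generic deterministic rules. The unperturbed barycentric rule in dimensions $n\ge5$ is not decided here.

We now describe the model. Fix $n\ge3$, put $N=n+1$, and let $\xi$ be a positive random variable. Let $\Tr_0$ consist of one non-degenerate simplex $\Delta\subset\R^n$. Given the triangulation $\Tr_m$, take a new independent copy $\xi_{F,v}$ of $\xi$ for each face $F$ of $\Tr_m$ and each vertex $v$ of $F$, and set
$$
p_F=\sum_{v\in F}\xi_{F,v}\,v\Big/\sum_{v\in F}\xi_{F,v}.
$$
The simplices of $\Tr_{m+1}$ have vertices $p_{F_1},\dots,p_{F_N}$, numbered in this order, where $F_1\subset\dots\subset F_N$ is a chain of faces of $\Tr_m$ with $\dim F_t=t-1$. Thus every simplex has $N!$ children. A constant $\xi$ gives the barycentric subdivision. We use the following conditions, in which $\Lambda\ge2$.

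\begin{assumption}\label{A1}
$\xi\in[1,\Lambda]$, and the law of $\xi$ dominates a positive multiple of Lebesgue measure on some interval.
\end{assumption}

\begin{assumption}\label{A2}
$\xi\in[1,\Lambda]$, and $\xi$ has a density bounded by $\Lambda$.
\end{assumption}

Multiplying $\xi$ by a constant does not change the model. Hence Assumption~\ref{A2} covers every law with bounded density and compact support in $(0,\infty)$.

\begin{definition}
The \emph{shape} of a non-degenerate simplex is its similarity class, with the topology given by the positions of the vertices. We say that \emph{the shapes are dense} if the shapes of the simplices of $\bigcup_m\Tr_m$ are dense among all shapes.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
There are absolute constants $\theta_0>0$ and $C_0$ such that, for every $\Delta$, the following hold.
\begin{itemize}
\item[(a)] Let $3\le n\le16$. If Assumption~\ref{A1} holds and $\xi\in[1,1+\theta_0]$, then almost surely the shapes are dense.
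\item[(b)] Let $n\ge\Lambda^{C_0}$. If Assumption~\ref{A2} holds, then almost surely, for all large $m$,
$$
\min_{\Delta'\in\Tr_m}\frac{\diam\Delta'}{(\vol\Delta')^{1/n}}\ge n^{m/40}.
$$
In particular, each compact set of shapes is visited by only finitely many simplices.
\end{itemize}
\end{theorem}

For example, let $\xi$ be uniform on $[1,1+\theta]$ with $\theta\le\min(\theta_0,1/2)$. Then the shapes are dense for $3\le n\le16$ and discrete for $n\ge\theta^{-C_0}$.

The picture is different if the same perturbation is used at every step. Let $p$ be an interior point of the facet of the standard simplex opposite to vertex number~$1$. The \emph{$p$-rule} divides the facet opposite to vertex number~$1$ of each simplex at the point with barycentric coordinates $p$. It divides every other face at its barycentre, and numbers the new vertices as above.

\begin{theorem}\label{frozen}
For every $n\ge3$ there is an open dense set of points $p$ for which the $p$-rule produces dense shapes from every initial simplex.
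\end{theorem}

Let us translate the problem into the language of matrices. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and put
$$
V=\Big\{c\in\R^N:\sum_i c_i=0\Big\},\qquad G=\{g\in GL(V):|\det g|=1\}.
$$
The children of a simplex with vertices $v_1,\dots,v_N$ are indexed by permutations $\sigma\in S_N$, which we call \emph{letters}. The $t$-th vertex of the child $\sigma$ is
\begin{equation}\label{child}
\frac1{S_t}\sum_{i\le t}\gamma_{ti}\,v_{\sigma(i)},\qquad S_t=\sum_{i\le t}\gamma_{ti},
\end{equation}
where the $\gamma_{ti}$, $i\le t$, are independent copies of $\xi$. So the child is described by the matrix $P_\sigma L$, where $P_\sigma e_i=e_{\sigma(i)}$ and $Le_t=S_t^{-1}\sum_{i\le t}\gamma_{ti}e_i$. We regard such matrices as elements of $G$ by restricting them to $V$ and dividing by a positive scalar. A simplex of $\Tr_m$ corresponds to a word $w=\sigma_1\cdots\sigma_m$, and its \emph{matrix} $g_w$ is the product of the matrices of its $m$ steps, from left to right.

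Let $A:V\to\R^n$ be the linear map sending $e_i-e_j$ to the corresponding edge of $\Delta$. Up to scale, the edges of the simplex $w$ are the vectors $Ag_w(e_i-e_j)$. Consequently, \emph{if the matrices $g_w$ are dense in $G$, then the shapes are dense for every $\Delta$.}

The paper is organized as follows. In Section~\ref{Sfrozen} we prove Theorem~\ref{frozen}. The geometric input is that the edge directions of barycentric subdivisions are dense in every dimension. In Section~\ref{Slow} we give an explicit criterion for density in the random model and deduce Theorem~\ref{main}(a). In Section~\ref{Shigh} we prove Theorem~\ref{main}(b) by estimating negative moments of nested minors; that section is independent of the previous two. Section~\ref{Sopen} contains extensions and open problems.

\section{Subdivision with one displaced point ($n\ge3$)}\label{Sfrozen}

Call a letter $\sigma$ \emph{ordinary} if $\sigma(N)\ne1$, and call a word ordinary if all its letters are. Under the $p$-rule an ordinary letter has the matrix $g_\sigma=P_\sigma b$, where $be_t=(e_1+\dots+e_t)/t$. This matrix does not depend on $p$, and
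\begin{equation}\label{inverse}
(g_\sigma^{-1}c)_k=k\,(c_{\sigma(k)}-c_{\sigma(k+1)})\quad(k<N),\qquad (g_\sigma^{-1}c)_N=Nc_{\sigma(N)}.
\end{equation}
For any other letter $\tau$, the matrix $g_\tau(p)$ is obtained from $P_\tau b$ by replacing column $N-1$ with $p$.

On $V$ the matrix $b$ has eigenvalues $\beta_k=1/(k+1)$, $k=1,\dots,n$. Its eigenvectors $f_1,\dots,f_n$ satisfy
\begin{gather*}
\spn(f_1,\dots,f_k)=\spn(e_2-e_1,\dots,e_{k+1}-e_1),\\
f_1=e_2-e_1,\qquad f_n=\sum_{i=1}^N(-1)^{i-1}\binom n{i-1}e_i.
\end{gather*}
Let $\mathcal S_p\subset G$ be the semigroup generated by the $N!$ matrices of the $p$-rule. Theorem~\ref{frozen} follows from

\begin{theorem}\label{densesemi}
The set of points $p$ for which $\mathcal S_p$ is dense in $G$ is open and dense.
\end{theorem}

\subsection{Directions of the edges}

Consider the following subdivision of a simplicial cone with generators $u_1,\dots,u_d$. For each $\pi\in S_d$, form the cell with generators
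$$
(u_{\pi(1)}+\dots+u_{\pi(k)})/(k+1),\qquad k=1,\dots,d.
$$
This is what barycentric subdivision does to the edges at a fixed vertex.

\begin{lemma}\label{cone}
When this subdivision is iterated, the rays spanned by generators of cells are dense in the cone.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Let $U$ be an open ball inside the cone. Each facet of a cell is subdivided by the same rule with $d-1$ in place of $d$. So if $U$ meets the boundary of some cell, the induction hypothesis gives a ray meeting $U$.

Suppose instead that $U$ lies in a single cell of each generation. Let $M_m$ be the linear map giving coordinates with respect to the generators of the $m$-th such cell. Let $y^{(m)}=M_my^{(0)}$ be the coordinates of the centre of $U$. The rows of $M_m$ are positive on $U$, so the norm of the $k$-th row is at most a constant times $y^{(m)}_k$. Hence
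\begin{equation}\label{hadamard}
((d+1)!)^m=|\det M_m|\le{\rm const}\cdot\prod_k y_k^{(m)}.
\end{equation}
If $y_{(1)}>\dots>y_{(d)}$ are the sorted coordinates at one step and $y_{(d+1)}=0$, then the next coordinates are $y'_k=(k+1)(y_{(k)}-y_{(k+1)})$. Thus
$$
\prod_k y'_k=(d+1)!\,\prod_ky_k\cdot\prod_{k<d}\Big(1-\frac{y_{(k+1)}}{y_{(k)}}\Big).
$$
By~\eqref{hadamard}, all the ratios $y_{(k+1)}/y_{(k)}$ tend to zero as $m\to\infty$. Then $y'_k=(k+1+o(1))\,y_{(k)}$. So the new coordinates are eventually in decreasing order, and $y_{(2)}/y_{(1)}$ is multiplied by $3/2+o(1)$ at each step. This is a contradiction.
\end{proof}

\begin{proposition}\label{edges}
The lines $\R g_wf_1$, where $w$ is an ordinary word, are dense in the projective space of $V$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the closure of the union of these lines. Then $\mathcal D=-\mathcal D$, and $c\in\mathcal D$ whenever $g_\sigma^{-1}c\in\mathcal D$ for some ordinary $\sigma$. Put
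$$
\mathcal C_j=\{c\in V: c_i\ge0\text{ for all }i\ne j\}.
$$
Letters with $\sigma(1)=1$ are ordinary, and they subdivide $\mathcal C_1$ as in Lemma~\ref{cone}. Each generator of a cell is parallel to the first generator of one of its subcells. Therefore $\mathcal C_1\subset\mathcal D$.

Next let $c\in\mathcal C_N$. Suppose first that $c_1\ge\min(c_2,\dots,c_n)$. Choose an ordinary $\sigma$ with $\sigma(1)=N$ which lists the other coordinates in decreasing order. By~\eqref{inverse}, $g_\sigma^{-1}c\in\mathcal C_1$, so $c\in\mathcal D$.

Now suppose that $c_1<c_j=\min(c_2,\dots,c_n)$. The coordinates of $-c$ are sorted in decreasing order by an ordinary letter $\sigma=(N,1,j,\dots)$. The vector $c'=g_\sigma^{-1}(-c)$ lies in $\mathcal C_N$. Since $n\ge3$,
$$
c_2'=2(c_j-c_1)\le c_1+\dots+c_n\le c_1'.
$$
So $c'\in\mathcal D$ by the first case, and hence $c\in\mathcal D$.

Finally, for any $c\in V$, one of the vectors $\pm c$ is sorted in decreasing order by an ordinary letter $\sigma$. Then $g_\sigma^{-1}$ maps it into $\mathcal C_N$.
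\end{proof}

\subsection{Products of finite order}

We now equalize the moduli of the eigenvalues by inserting a matrix that sends the strongest direction of $b$ to the weakest. Mixing eigenvalues in this way is familiar from Bonatti, D\'\i az and Pujals~\cite{BDP}, but here only $n-1$ parameters are available.

\begin{proposition}\label{finite}
For a dense set of points $p$, some word containing every ordinary letter has a matrix of finite order in $G$.
\end{proposition}

\begin{proof}
In this proof the matrices are not normalized. Fix $p_0$, and fix a letter $\tau$ with $\tau(N-1)=2$ and $\tau(N)=1$. Let $H=\{y\in V:y_1=0\}$ be the space of displacements of $p$. We have $V=H\oplus\R f_n$ and
\begin{equation}\label{rankone}
g_\tau(p+y)\,c=g_\tau(p)\,c+c_{N-1}\,y,\qquad y\in H.
\end{equation}
Put $c^0=g_\tau(p_0)^{-1}f_n$. The first two coordinates of $f_n$ differ by $c^0_{N-1}(p_0)_2$. They are not equal, so $c^0_{N-1}\ne0$.

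By Proposition~\ref{edges} we can choose an ordinary word $w$ such that a multiple of $g_wf_1$ is as close to $c^0$ as we like. We can also make $w$ begin with any prescribed ordinary word, so we may assume that it contains all ordinary letters. By~\eqref{rankone} there is then a point $p_1$, arbitrarily close to $p_0$, such that
$$
u=g_\tau(p_1)\,g_w\quad\text{satisfies}\quad uf_1\in\R f_n.
$$

From now on we write matrices in the basis $f_1,\dots,f_n$. The first $n-1$ coordinates of the vectors $u(e_i-e_1)$, $i=3,\dots,N$, form an invertible matrix. Its columns can be ordered so that all its leading principal minors are non-zero. Append to $w$ the letter that fixes $1$ and $2$ and lists $3,\dots,N$ in this order. For the new $u$ we still have $uf_1\in\R f_n$. In addition,
\begin{equation}\label{minors}
\det(u_{ij})_{1\le i\le k-1,\ 2\le j\le k}\ne0,\qquad k=2,\dots,n-1.
\end{equation}

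Let $u(y)=g_\tau(p_1+y)g_w$. By~\eqref{rankone}, $u(y)c=uc+\varphi(c)y$ for a linear form $\varphi$ with $\varphi(f_1)\ne0$. Hence all minors of $u(y)$ are affine functions of $y$.

Let $D_k(y)$ be the leading principal $k\times k$ minor of $u(y)$, where $k\le n-1$. The first column of $u$ vanishes in rows $1,\dots,n-1$. So $D_k(y)$ equals $\varphi(f_1)$ times the leading $k\times k$ minor of $u$ with its first column replaced by $y$. By~\eqref{minors}, the map $y\mapsto(D_1(y),\dots,D_{n-1}(y))$ is triangular in the first $n-1$ $f$-coordinates of $y$, with non-zero diagonal. It is therefore a linear isomorphism $H\to\R^{n-1}$.

Up to sign, the $k$-th coefficient of the characteristic polynomial of $b^mu(y)$ is
$$
\sum_{|I|=k}\Big(\prod_{i\in I}\beta_i\Big)^m\det u(y)_{I,I}.
$$
After division by $(\beta_1\cdots\beta_k)^m$, this affine function of $y$ converges to $D_k$ as $m\to\infty$. So for large $m$ these $n-1$ coefficients have a common zero $y_m$, and $y_m\to0$. The characteristic polynomial of $b^mu(y_m)$ is $z^n+{\rm const}$, so the $2n$-th power of this matrix is a positive scalar. The point $p_1+y_m$ is as required.
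\end{proof}

\subsection{Density of the semigroup}

\begin{lemma}\label{group}
The matrices of the ordinary letters generate a dense subgroup of $G$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of this subgroup. It contains $b$ and more than half of the matrices $P_\sigma$, hence all of them.

The matrix $P=P_{(12)}$ is upper triangular in the basis $f_1,\dots,f_n$. It is not diagonal, because it does not preserve $\R f_n$. So $v=PbP^{-1}b^{-1}$ is a non-trivial unipotent matrix, and $b^{-m}vb^m\to I$. It follows that the Lie algebra $\mathfrak g$ of $\Gamma$ contains a non-zero nilpotent matrix. Such a matrix is neither symmetric nor antisymmetric.

The $S_N$-module $\mathfrak{so}(V)\cong\wedge^2V$ is irreducible and does not occur in ${\rm Sym}^2V$. Hence $\mathfrak g$ contains $\mathfrak{so}(V)$ and a non-zero symmetric matrix. The traceless symmetric matrices form an irreducible $\mathfrak{so}(V)$-module, so $\mathfrak g=\mathfrak{sl}(V)$. Finally, $\det P=-1$.
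\end{proof}

\begin{proof}[Proof of Theorem~\ref{densesemi}]
If a word has a matrix of finite order, then each of its letters is invertible in $\mathcal S_p$. So Proposition~\ref{finite} and Lemma~\ref{group} show that $\mathcal S_p$ is dense for a dense set of points $p$.

For openness we use a steering argument in the spirit of~\cite{S2}. Suppose that $\mathcal S_{p_0}$ is dense, and let $B$ be a compact neighbourhood of $I$. For every $x\in B$ there is a word $w$, containing all letters, such that $xg_w(p_0)$ is in the interior of $B$. By compactness finitely many words suffice, and the same words work for all $p$ near $p_0$.

For such $p$ we obtain an infinite product of these words whose partial products $x_1,x_2,\dots$ stay in $B$. Passing to a convergent subsequence, we find words containing all letters whose matrices $x_i^{-1}x_j$ tend to $I$. Fix a letter $\sigma$, and split these matrices at its first occurrence as $hg_\sigma h'$. The factor $h$ takes only finitely many values, so $g_\sigma h'h\to I$. Thus $g_\sigma^{-1}$ lies in the closure of $\mathcal S_p$, and Lemma~\ref{group} applies again.
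\end{proof}

\section{Random subdivision in low dimensions ($n\le16$)}\label{Slow}

Throughout this section Assumption~\ref{A1} is in force. Let $\mu$ be the law on $G$ of $P_\sigma L$, with $\sigma$ uniform and independent of $L$. It has compact support. Write $\mu^j$ for its convolution powers, and let $g_1,g_2,\dots$ be independent with law $\mu$. The expected number of simplices of $\Tr_m$ with matrix in a set $U$ is $(N!)^m\mu^m(U)$. Put
$$
m_k=\binom nk^{-1}\E\|\wedge^kg_1\|_{HS}^2,\qquad Q=\prod_{k=1}^{n-1}m_k^{1/2},
$$
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. Since $|\det g_1|=1$, we have $Q\ge1$.

\begin{theorem}\label{criterion}
If $Q<N!$, then almost surely the matrices $g_w$ are dense in $G$.
\end{theorem}

The proof compares the number of children with the exponential rate of return of the walk, as is usual for branching random walks~\cite{GM}. The link between that rate and spherical functions goes back to Bougerol~\cite{BOU}.

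\subsection{Irreducibility}

\begin{lemma}\label{minor}
For every compact $B\subset G$ there are $j$ and $c>0$ such that $\mu^j\ge c\cdot{\rm Haar}$ on $B$.
\end{lemma}

\begin{proof}
Let $O_j$ be the open set of points near which $\mu^j$ dominates a positive multiple of Haar measure. Then $O_j\cdot{\rm supp}\,\mu^i\subset O_{j+i}$.

We first show that $O_2\ne\emptyset$. Let $P$ reverse the order of the coordinates, and consider the map $(\gamma,\gamma')\mapsto PLPL'\in G$. It is analytic on the convex domain where all diagonal weights and all row sums of weights are positive. This domain contains a point where $L=L'=I$. At that point the variations of $PLP$ and $L'$ give all matrices with zero column sums, so the map is a submersion there. It is then a submersion almost everywhere, in particular at some point whose weights all lie inside the interval of Assumption~\ref{A1}. Hence $O_2\ne\emptyset$.

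If $p$ is close to the barycentre of its facet, the matrices of the $p$-rule lie in ${\rm supp}\,\mu$. By Theorem~\ref{densesemi}, $\bigcup_i{\rm supp}\,\mu^i$ is dense in $G$. Therefore $\bigcup_jO_j=G$, and some $O_j$ contains a connected neighbourhood $U$ of $I$. The sets $U^k\subset O_{jk}$ increase to the identity component of $G$. Since ${\rm supp}\,\mu$ meets both components, $B\subset O_{jk+1}$ for large $k$.
\end{proof}

\subsection{Products of small norm}

Fix an orthonormal basis of $V$. Write each $h\in G$ as an orthogonal matrix times an upper triangular matrix $R(h)$ with diagonal entries $e^{a_1(h)},\dots,e^{a_n(h)}$. Then $\sum_ia_i=0$. Set $\rho(a)=\sum_{k=1}^{n-1}(a_1+\dots+a_k)$. We need the symmetry of spherical functions in the following form.

\begin{proposition}[Harish-Chandra; {\cite[Ch.~IV, Theorem~4.3]{HEL}}]\label{HC}
Let $h\in G$, let $\kappa$ be Haar distributed on $O(V)$, and put $a=a(h\kappa)$. Then $\E e^{\langle\lambda,a\rangle-\rho(a)}$ is a symmetric function of $\lambda\in\R^n$.
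\end{proposition}

\begin{lemma}\label{small}
For every $\eps>0$ there are arbitrarily large $M$ such that
$$
\P\big(\|g_1\cdots g_M\|\le e^{\eps M}\big)\ge e^{-\eps M}Q^{-M}.
$$
\end{lemma}

\begin{proof}
The $S_N$-modules $\wedge^kV$ are irreducible, and $\mu$ is invariant under left multiplication by each $P_\sigma$. By Schur's lemma, $\E[(\wedge^kg_1)(\wedge^kg_1)^{\sf T}]=m_kI$. Hence
\begin{equation}\label{second}
\E\|\wedge^k(g_1\cdots g_m)\|_{HS}^2=\binom nk m_k^m.
\end{equation}

Let $\eta$ be normalized Haar measure on $B=\{x\in G:\|x\|\le2\}$. By Lemma~\ref{minor}, $\mu^j\ge c\eta$ for some $j$ and $c>0$. Let $h,h_1,h_2,\dots$ be independent with law $\mu^m*\eta$. This law is invariant under right multiplication by $O(V)$. Factorizing $h_1\cdots h_\ell$ from right to left, we see that it equals an orthogonal matrix times $R_1\cdots R_\ell$, where the $R_i$ are independent copies of $R(h)$.

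Put $Z=\E e^{-\rho(a(h))}$. We have $a_1(h)+\dots+a_k(h)\le\log\|\wedge^kh\|$. So Jensen's inequality and~\eqref{second} give $Z\ge c_nQ^{-m}$, where $c_n>0$ depends only on $n$.

Now tilt the law of each $R_i$ by the factor $e^{-\rho(a(R_i))}/Z$. By Proposition~\ref{HC} the tilted mean of $a$ has equal coordinates, so it is zero. By the law of large numbers, all partial sums of $a(R_1),\dots,a(R_\ell)$ are then $o(\ell)$. Each entry of $R_1\cdots R_\ell$ is a sum of polynomially many terms. Each term is a product of at most $n-1$ bounded off-diagonal entries and at most $n$ runs of diagonal entries. Hence $\|R_1\cdots R_\ell\|=e^{o(\ell)}$ almost surely under the tilted law. Undoing the tilt gives
$$
\P\big(\|h_1\cdots h_\ell\|\le e^{\eps\ell}\big)\ge Z^\ell e^{-o(\ell)}.
$$
For $M=(m+j)\ell$, the probability in the lemma is therefore at least $(cc_n)^\ell Q^{-M}e^{-o(\ell)}$. It remains to choose first $m$ and then $\ell$ large.
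\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Keep $B=\{\|x\|\le2\}$. There are $j$ and $c>0$ such that, for all $y\in G$,
\begin{equation}\label{halve}
\P\big(\|yg_1\cdots g_j\|\le\max(\|y\|/2,\,2)\big)\ge c.
\end{equation}
Indeed, a suitable non-positive power $x$ of $y^{\sf T}y$ satisfies $\|x^{-1}\|\le4$ and $\|yx\|=\max(\|y\|/4,1)$. The event in~\eqref{halve} occurs whenever $g_1\cdots g_j\in xB$. All the sets $xB$ lie in one compact set, so Lemma~\ref{minor} applies.

Let $\iota$ be a word of two letters whose second letter has $\sigma(1)=N$. The corresponding descendant of any simplex lies in the interior of that simplex. Given $\Tr_m$, disjoint simplices of $\Tr_m$ are subdivided independently, because they share no face.

Consider a simplex with matrix $y\in B$, and take $M$ from Lemma~\ref{small}. If $w$ has length $M$ and relative matrix of norm at most $e^{\eps M}$, then the descendant $w\iota$ has a matrix of norm at most $c_1e^{\eps M}$, with $c_1$ a constant. Put $i=\lceil\log_2(c_1e^{\eps M})\rceil$. For each $w$ of length $M$, select one descendant $w\iota w'$ with $|w'|=ij$ and matrix in $B$, if there is any.

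The selected simplices are pairwise disjoint. By Lemma~\ref{small} and~\eqref{halve}, their number $X$ satisfies
$$
\E X\ge(N!/Q)^Me^{-\eps M}c^{\,i}\ge2
$$
for all $y\in B$, provided that $\eps$ is small and $M$ is large. Also $X\le(N!)^M$. With $\delta=(N!)^{-2M}$ we get
$$
\E(1-\delta)^X\le1-\delta\E X+\tfrac12\delta^2\E X^2\le1-\delta.
$$
By induction on the number of rounds, the branching process obtained by repeating the selection survives with probability at least $\delta$.

Fix a non-empty open set $U\subset G$. By Lemma~\ref{minor}, a simplex with matrix in $B$ has a descendant with matrix in $U$ with probability bounded away from zero. By L\'evy's zero-one law, $U$ is visited almost surely on the event of survival. Using a countable base of $G$, we conclude that the matrices are dense with probability at least $\delta$.

Finally, $\Tr_{m+2}$ contains $(N!)^m$ pairwise disjoint simplices. It suffices that the descendants of one of them have dense relative matrices. So the probability of density is at least $1-(1-\delta)^{(N!)^m}$ for every $m$.
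\end{proof}

\subsection{Computation of the constant}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
As $\theta\to0$, the constant $Q$ converges to its value $Q_n$ for the barycentric rule, uniformly over all laws on $[1,1+\theta]$. So it is enough to show that $Q_n<N!$ for $3\le n\le16$.

Use the orthonormal basis of $V$ given by
$$
q_j=\frac{e_1+\dots+e_j-je_{j+1}}{\sqrt{j(j+1)}},\qquad j=1,\dots,n.
$$
By~\eqref{inverse}, $b^{-1}q_j=\sqrt{j(j+1)}\,(e_j-e_{j+1})$. The Gram matrix $\Omega$ of these vectors is tridiagonal. Hence $\chi_n(z)=\det(z+\Omega)$ is given by
$$
\chi_0=1,\quad\chi_1=z+4,\quad \chi_j=\big(z+2j(j+1)\big)\chi_{j-1}-(j-1)j^2(j+1)\chi_{j-2}.
$$
For example, $\chi_3=z^3+40z^2+348z+576$. Write $\chi_n=\sum_kE_kz^{n-k}$, so that $E_k=\|\wedge^kb^{-1}\|_{HS}^2$. We have $\det b^{-1}=N!$, and $\|\wedge^kg\|_{HS}=\|\wedge^{n-k}g^{-1}\|_{HS}$ for $g\in G$. Therefore
$$
Q_n^2=(N!)^{-(n-1)}\prod_{k=1}^{n-1}E_k\Big/\binom nk.
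$$
The recurrence gives the following values, rounded to two decimals.
$$
\begin{array}{c|ccccccc}
n&3&4&5&6&7&8&9\\\hline
\log_{10}Q_n&0.21&0.47&0.84&1.34&1.96&2.72&3.61\\
\log_{10}N!&1.38&2.08&2.86&3.70&4.61&5.56&6.56\\[2mm]
n&10&11&12&13&14&15&16\\\hline
\log_{10}Q_n&4.64&5.82&7.13&8.59&10.20&11.95&13.86\\
\log_{10}N!&7.60&8.68&9.79&10.94&12.12&13.32&14.55
\end{array}
$$
Theorem~\ref{criterion} now applies.
\end{proof}

For $n=17$ the two values are $15.91$ and $15.81$, so this sufficient condition just fails.

\section{Random subdivision in high dimensions}\label{Shigh}

Now Assumption~\ref{A2} is in force, $N$ is large, and $C$ denotes absolute constants whose value may change. We construct a function of a simplex which is large when the diameter is small. We then show that its expected growth is slow enough to allow a union bound over all $N!$ children.

Represent the vertices of a simplex $\Delta'$ by the rows $x_i=(1,v_i)\in\R^N$. For $y_1,\dots,y_k\in\R^N$, let the \emph{bracket} $[y_1,\dots,y_k]$ be the determinant formed by their first $k$ coordinates. Put
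$$
s=\tfrac14,\qquad r=\lceil N^{4/7}\rceil,\qquad T=\lfloor N^{6/7}\rfloor,\qquad\K=\{3r+1,\dots,4r\},
$$
and define
$$
F(y_1,\dots,y_{4r})=\prod_{k\in\K}|[y_1,\dots,y_k]|^{-s},\qquad
\Psi(\Delta')=\max F(x_{i_1},\dots,x_{i_{4r}}).
$$
The maximum is over all ordered tuples of distinct indices, so $\Psi$ does not depend on the numbering of the vertices. By Hadamard's inequality,
\begin{equation}\label{diam}
\Psi(\Delta')\ge(\diam\Delta')^{-sD},\qquad\text{where } D=\sum_{k\in\K}(k-1)\le4r^2.
\end{equation}

To study a given child, renumber the vertices so that its letter is the identity. By~\eqref{child} its rows are $u_t/S_t$, where
$$
u_t=\sum_{i\le t}\gamma_{ti}x_i,\qquad S_t\le\Lambda t.
$$
Choose Cartesian coordinates in which all brackets of distinct vertices of $\Delta$ are non-zero. This property passes almost surely to all descendants. Indeed, $[u_{t_1},\dots,u_{t_k}]$ is a polynomial in the $\gamma_{ti}$ which equals $[x_{t_1},\dots,x_{t_k}]$ when $(\gamma_{ti})$ is the identity matrix.

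The main estimate of this section is

\begin{proposition}\label{onestep}
For each child $\Delta''$ of $\Delta'$,
$$
\E\big[\Psi(\Delta'')\mid\Delta'\big]\le\Lambda^{Cr^2}N^{5r}\,N^{sD-sr^2/7}\,\Psi(\Delta').
$$
\end{proposition}

A child with round shape would correspond to a factor of about $N^{sD}$. The point is the gain $N^{-sr^2/7}$, with $r^2$ much larger than $N$.

\subsection{Elimination of the weights}

If $\gamma$ has a density bounded by $\Lambda\ge2$ and $0<s'\le1/2$, then for all real $\alpha\ne0$ and $\beta$,
\begin{equation}\label{onevar}
\E|\alpha\gamma+\beta|^{-s'}\le\frac{(2\Lambda)^{s'}}{1-s'}\,|\alpha|^{-s'}\le2\Lambda\,|\alpha|^{-s'}.
\end{equation}
We apply this to one variable at a time, choosing a different variable for each bracket. The choice is modelled on the antidiagonal term orders of Knutson and Miller~\cite{KM}.

For $0\le j\le4r$ and a tuple $\tau=(\tau_1,\dots,\tau_{4r-j})$ of distinct indices larger than $j$, put
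$$
\Phi_j(\tau)=\E F(x_1,\dots,x_j,u_{\tau_1},\dots,u_{\tau_{4r-j}}).
$$

\begin{lemma}\label{elim}
Let $j<4r$. Obtain $\tau'$ from $\tau$ by deleting the entry $j+1$ if it is present, and the last entry otherwise. Then $\Phi_j(\tau)\le(2\Lambda)^r\,\Phi_{j+1}(\tau')$.
\end{lemma}

\begin{proof}
Put $c=j+1$. Define $\ell$ by $\tau_\ell=c$, or set $\ell=\infty$ if $c$ does not occur in $\tau$. Call the brackets in $\Phi_j(\tau)$ old and those in $\Phi_{j+1}(\tau')$ new. No new bracket depends on any of the variables $\gamma_{tc}$, because it contains either $x_c$ or no $u_t$ at all.

For $k\le j$ the old and new brackets of size $k$ coincide. For $k\ge j+\ell$ the old bracket contains $u_c$, which equals $\gamma_{cc}x_c$ modulo $x_1,\dots,x_j$. So it is $\pm\gamma_{cc}$ times the new one. Since $\gamma_{cc}\ge1$, replacing it by the new one can only increase the product.

Treat the remaining $k\in\K$ in decreasing order. The index $t=\tau_{k-j}$ is larger than $c$. The old bracket of size $k$ is an affine function of $\gamma_{tc}$, with slope
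$$
[x_1,\dots,x_j,u_{\tau_1},\dots,u_{\tau_{k-j-1}},x_c].
$$
Up to sign this is the new bracket of size $k$. The larger brackets have already been replaced by new ones, and the smaller old brackets do not contain $u_t$. So no other factor depends on $\gamma_{tc}$. By~\eqref{onevar}, integration over $\gamma_{tc}$ replaces the old bracket by the new one at the cost of a factor $2\Lambda$.
\end{proof}

\begin{lemma}\label{square}
Let $Y$ be a $2r\times2r$ matrix with independent entries whose densities are bounded by $\Lambda$. Let $d_i(Y)$ be its leading principal minors. Then
$$
\E\prod_{i=r+1}^{2r}|d_i(Y)|^{-1/2}\le(2\Lambda)^{2r^2}.
$$
\end{lemma}

\begin{proof}
Repeat the last paragraph of the previous proof $2r$ times, with the standard basis in place of the $x_c$, the rows of $Y$ in place of the $u_t$, and exponent $1/2$. Each time the last row is deleted. At the end all brackets equal~$1$.
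\end{proof}

\subsection{Centres of large faces}

The centre of a large face receives independent noise from many vertices. To exploit this we use the following result.

\begin{proposition}[Rudelson and Vershynin, {\cite[Theorem~1.1]{RV}}]\label{RV}
If a random vector has independent coordinates with densities bounded by $\Lambda$, then its orthogonal projection onto any $d$-dimensional subspace has density bounded by $(C\Lambda)^d$.
\end{proposition}

\begin{lemma}\label{late}
If $\tau_1,\dots,\tau_{2r}$ are distinct and larger than $T$, then
$$
\Phi_{2r}(\tau_1,\dots,\tau_{2r})\le\Lambda^{Cr^2}N^{-sr^2/7}\,\Psi(\Delta').
$$
\end{lemma}

\begin{proof}
Multiplying all rows on the right by an invertible upper triangular matrix multiplies all brackets of a given size by the same number. So both sides change by the same factor, and we may normalize the rows in two steps.

First we arrange that $x_1,\dots,x_{2r}$ form a lower unitriangular matrix in the first $2r$ coordinates and vanish in the others. Write $\bar y\in\R^{2r}$ for the coordinates $2r+1,\dots,4r$ of a row $y$. Then $[x_1,\dots,x_{2r},y_1,\dots,y_i]=[\bar y_1,\dots,\bar y_i]$.

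Second, let $J=\{2r+1,\dots,T\}$ and $q=|J|$. By the Gram--Schmidt process we arrange that the $q\times2r$ matrix with rows $\bar x_c$, $c\in J$, has orthonormal columns.

\medskip\noindent\emph{Lower bound for $\Psi$.} Let $c_1,\dots,c_{2r}$ be uniformly chosen distinct elements of $J$. By the Cauchy--Binet formula, the mean of $[\bar x_{c_1},\dots,\bar x_{c_i}]^2$ is $\binom qi^{-1}$. For $r<i\le2r$ this is at most $(2r/q)^r$. By Jensen's inequality for the logarithm, some choice satisfies
$$
\prod_{i=r+1}^{2r}[\bar x_{c_1},\dots,\bar x_{c_i}]^2\le(2r/q)^{r^2}.
$$
For large $N$ we have $q/(2r)\ge N^{2/7}/4$. Hence
\begin{equation}\label{lower}
\Psi(\Delta')\ge(q/2r)^{sr^2/2}\ge2^{-r^2}N^{sr^2/7}.
\end{equation}

\medskip\noindent\emph{Upper bound for $\Phi_{2r}$.} Condition on all $\gamma_{tc}$ with $c\notin J$. The vectors $\bar u_{\tau_1},\dots,\bar u_{\tau_{2r}}$ are then independent. Let $y=\bar u_t$ be one of them. Since $t>T$, it equals $\sum_{c\in J}\gamma_{tc}\bar x_c$ plus a constant. By Proposition~\ref{RV}, its density $f$ is bounded by $(C\Lambda)^{2r}$.

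Let $\zeta$ be a standard Gaussian vector in $\R^{2r}$, independent of $y$. By Hoeffding's lemma,
$$
\E e^{|y-\E y|^2/(2\Lambda^2)}=\E e^{\langle\zeta,\,y-\E y\rangle/\Lambda}\le\E e^{|\zeta|^2/8}=(4/3)^r.
$$
So if $\phi$ is the Gaussian density with mean $\E y$ and covariance $\Lambda^2I$, then $\int f^2/\phi\le\Lambda^{Cr}$.

Apply the Cauchy--Schwarz inequality to all $2r$ rows together. The conditional expectation defining $\Phi_{2r}$ is at most
$$
\Lambda^{Cr^2}\Big(\E\prod_{i=r+1}^{2r}|d_i(Y)|^{-2s}\Big)^{1/2},
$$
where $Y$ has independent Gaussian entries of variance $\Lambda^2$. Since $2s=1/2$, Lemma~\ref{square} gives $\Phi_{2r}\le\Lambda^{Cr^2}$. Together with~\eqref{lower}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onestep}]
Bound the maximum in $\Psi(\Delta'')$ by the sum over the at most $N^{4r}$ tuples $\tau$. Since $S_t\le\Lambda t$, the expectation of the term $\tau$ is at most
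\begin{equation}\label{term}
(\Lambda N)^{s(D+r)}\,\Phi_0(\tau)\prod_{k\in\K}\prod_{i\le k}(\tau_i/N)^s.
\end{equation}
We consider two cases.

\medskip\noindent\textbf{Case 1: at least $r$ of $\tau_1,\dots,\tau_{3r}$ are at most $T$.} The double product in~\eqref{term} is at most $(T/N)^{sr^2}\le N^{-sr^2/7}$. Applying Lemma~\ref{elim} $4r$ times gives
$$
\Phi_0(\tau)\le(2\Lambda)^{4r^2}F(x_1,\dots,x_{4r})\le\Lambda^{Cr^2}\Psi(\Delta').
$$

\medskip\noindent\textbf{Case 2: at least $2r$ of $\tau_1,\dots,\tau_{3r}$ exceed $T$.} Permuting the first $3r$ entries of $\tau$ does not change $\Phi_0(\tau)$. So we may assume that $\tau_1,\dots,\tau_{2r}>T$. Apply Lemma~\ref{elim} $2r$ times. Each application deletes either the last entry or an entry that is at most $2r\le T$. Hence the first $2r$ entries are the ones that remain. By Lemma~\ref{late},
$$
\Phi_0(\tau)\le(2\Lambda)^{2r^2}\Phi_{2r}(\tau_1,\dots,\tau_{2r})\le\Lambda^{Cr^2}N^{-sr^2/7}\Psi(\Delta').
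$$
The double product in~\eqref{term} is at most~$1$.

\medskip
In both cases~\eqref{term} is at most $\Lambda^{Cr^2}N^{r}N^{sD-sr^2/7}\Psi(\Delta')$. Summing over $\tau$ completes the proof.
\end{proof}

\subsection{Convergence rate to flatness}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Put $W_m=\sum_{\Delta'\in\Tr_m}\Psi(\Delta')$. By Proposition~\ref{onestep},
$$
\E W_m\le R^m\,\Psi(\Delta),\qquad R=N!\,\Lambda^{Cr^2}N^{5r}N^{sD-sr^2/7}.
$$
Recall that $r^2\ge N^{8/7}$, $D\le4r^2$ and $N\ge\Lambda^{C_0}\ge2^{C_0}$. If $C_0$ is large enough, then
$$
2R\le N^{sD-sr^2/8}\le N^{31sD/32}.
$$
By Markov's inequality and the Borel--Cantelli lemma, almost surely $W_m\le(2R)^m$ for all large $m$. By~\eqref{diam}, for such $m$ every $\Delta'\in\Tr_m$ satisfies
$$
\diam\Delta'\ge N^{-31m/32}.
$$
On the other hand, the ratio of the volume of a child to that of its parent is
$$
\prod_{t=2}^N\frac{\gamma_{tt}}{S_t}\le\frac{\Lambda^n}{N!}\le\Big(\frac{e\Lambda}N\Big)^n.
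$$
Therefore
$$
\frac{\diam\Delta'}{(\vol\Delta')^{1/n}}\ge(\vol\Delta)^{-1/n}\Big(\frac{N^{1/32}}{e\Lambda}\Big)^m.
$$
For large $C_0$ we have $N^{1/32}/(e\Lambda)>n^{1/40}$, which gives the stated bound. The ratio on the left is bounded on compact sets of shapes, so the last assertion follows too.
\end{proof}

\section{Generalizations and open problems}\label{Sopen}

The proof of Theorem~\ref{main}(b) uses only first moments. It does not require independence between different simplices of one generation. In particular, all simplices of $\Tr_m$ may use the same table of weights, indexed by the numbers of their vertices, provided that a new table is drawn for each $m$. Taking $\xi$ uniform on $[1,1+\theta]$ with $\theta=n^{-1/C_0}$, we obtain for all large $n$ a deterministic sequence of rules, with weights in $[1,1+\theta]$, under which every simplex becomes flat.

Thus in high dimensions the barycentric rule is approached by rules of both kinds. Arbitrarily small fixed perturbations give dense shapes, while time-dependent perturbations of size $n^{-1/C_0}$ give a discrete set of shapes. A proof of density for the barycentric rule would have to break down under perturbations of that size. A proof of non-density could not be stable under small fixed perturbations.

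Our arguments need some noise, and they do not decide the unperturbed problem for any $n\ge5$. The balance between the number of children and the rate of return suggests the following answer.

\begin{conjecture}
Barycentric subdivision produces dense shapes for all $n\le16$, and fails to do so for all sufficiently large $n$.
\end{conjecture}

For the random model, the dimensions between $17$ and $\Lambda^{C_0}$ remain open for small noise. We do not know whether there is a single critical dimension for each law. It would also be interesting to extend Theorem~\ref{main}(b) to non-degenerate laws with atoms, for which flattening of polygons is known from~\cite{NV}.

\end{document}
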